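\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Ns}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Rx}{\mathcal{R}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sample Path Large Deviations for All Mass Action Reaction Networks, with General Delays and Lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

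We prove a sample path large deviation principle for stochastic reaction networks with mass action kinetics in the large volume limit. No condition is placed on the structure of the network, and the initial concentration may lie anywhere on the boundary of the orthant. The classical action functional can be wrong there. The true rate function agrees with it on the paths that pass an unboundedness test in a finite Petri net, and is infinite on all others. Reactions may have arbitrarily distributed delays, and catalysts may have non-exponential lifetimes, so the result covers networks of $Cox/G/\infty$ queues with feedback. To accommodate networks that explode, we prove the principle for the first $LN$ reactions in volume $N$, for every $L$. We then give a necessary and sufficient condition for removing this truncation.

\section{Introduction}\label{sec:intro}

Gene circuits, enzyme systems and epidemics are commonly modelled as reaction networks, in which each reaction fires at a rate proportional to the product of the concentrations of its reactants. In a large volume $N$ the concentrations follow a deterministic equation. Rare departures from it, such as the switching of a circuit, are the subject of a large deviation principle (LDP). The expected rate function is classical: it charges a Poisson entropy for running each reaction at the wrong speed. However, a mass action rate vanishes when one of its reactants is absent, and the standard proof of the lower bound breaks down at such states. The known theorems get round this through hypotheses on the network or on the starting point. They leave open whether every network satisfies an LDP, and with what rate function.

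The difficulty is not merely technical. The classical functional assigns finite cost to a path on which an autocatalytic species grows from concentration zero. Whether this can happen depends on whether a few molecules of that species can be made, which cannot be read off from the concentrations. Starting points of this kind are common, for instance when one infective enters a population or one plasmid enters a cell. A second difficulty is that real networks are not Markovian: transcription and incubation take time, and lifetimes need not be exponential.

We represent non-exponential lifetimes by marked points, following Dean, Ganesh and Crane~\cite{dgc}. They model a feed-forward gene network as a chain of $Cox/G/\infty$ queues. A molecule born at time $s$ with lifetime $\ell$ is recorded as the point $(s,\ell)$, so that the population at time $t$ is the number of points in the wedge $\{s\le t<s+\ell\}$. Given its directing measure, the point process is Poisson, and the cost of a deviation is a relative entropy. As each queue directs only the next one, LDPs can be passed down the chain.

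In a general network the directing measure depends on the points that it directs. To follow a given path, we lay down a Poisson process of marked firings with the required intensity, paying no attention to the current state. Each count is then a signed sum of infinite-server queues, and it differs from its target by $O(\sqrt N)$. Near the boundary, such an error could call for a molecule that does not exist. We therefore place two cheap stages upstream. The first makes a bounded number of seed molecules, when this is possible at all. The second turns the seeds into a stock of order $N^{2/3}$, using a scaled-down copy of the target path in which rounding errors stay bounded. The stock absorbs the errors of the Poisson stage, and the two preliminary stages together cost $o(N)$.

Section~\ref{sec:model} contains the model, the theorems and a comparison with earlier work. Sections~\ref{sec:record} and~\ref{sec:conc} contain the proofs.

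\section{Model and Results}\label{sec:model}

Let $\Sp$ be a finite set of species and $\Rx$ a finite set of reactions. We write $\Ns=\{0,1,\ldots\}$, $|\cdot|$ for the $\ell^1$ norm, and $x^y=\prod_A x_A^{y_A}$. Reaction $r$ is specified by vectors $y_r,z_r,a_r,b_r\in\Ns^{\Sp}$ with $b_r\le a_r$, a delay distribution $F_r$ on $[0,\infty)$, and a lifetime distribution $G_r$ on $[0,\infty]$. When it fires, the reactants $y_r$ are replaced by $z_r$, and a delay $\sigma\sim F_r$ and a lifetime $\ell\sim G_r$ are drawn independently. The products $a_r$ appear after the delay, and $b_r$ of them expire a time $\ell$ later. Thus a firing $\omega=(s,r,\sigma,\ell)$ at time $s$ has changed the counts at time $t$ by
\[
\xi_t(\omega)=(z_r-y_r)\one\{s\le t\}+a_r\one\{s+\sigma\le t\}-b_r\one\{s+\sigma+\ell\le t\}.
\]
We call the network \emph{Markov} if $a_r=b_r=0$ for all $r$; we then take $\sigma=0$ and $\ell=\infty$. The case $b_r=0$ is the usual model of delayed reactions~\cite{anderson07,barrio}.

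In volume $N$, the vector of counts $X^N$ starts at $n^N\in\Ns^\Sp$, with no releases or expiries pending. When it equals $n$, reaction $r$ fires at rate
\[
\lambda^N_r(n)=N g_r(n/N)\prod_{A\in\Sp}\frac{n_A(n_A-1)\cdots(n_A-y_{rA}+1)}{N^{y_{rA}}}.
\]
Mass action corresponds to constant $g_r$. Other choices of $g_r$ give saturation and repression. We set $\lambda_r(x)=g_r(x)x^{y_r}$ and fix a horizon $T>0$.

\medskip\noindent\textbf{Assumptions}
\begin{enumerate}
\item[A1] Each $g_r:\Rs_+^{\Sp}\to(0,\infty)$ is continuous.
\item[A2] $n^N/N\to x_0$, and $n^N_A\to\nu_A\in\Ns\cup\{\infty\}$ for each species $A$. We call $A$ \emph{scarce} if $x_{0,A}=0$, and \emph{abundant} otherwise.
\item[A3] A species that can expire acts only as a catalyst: if $b_{rA}>0$ for some $r$, then $z_{r'A}\ge y_{r'A}$ for all $r'$.
\item[A4] If $b_{rA}>0$ for some scarce species $A$, then $G_r((T,\infty])>0$.
\end{enumerate}

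Every sequence of initial states with $n^N/N$ bounded has a subsequence satisfying [A2]. Assumption [A3] keeps the counts non-negative. Both [A3] and [A4] are void when nothing expires, and nothing at all is assumed about the delays.

Firings are points of the compact space $E=[0,T]\times\Rx\times[0,\infty]^2$. Let $E_t=\{\omega\in E:s\le t\}$, and let $\fm$ be the measure on $E$ equal to $ds\,F_r(d\sigma)G_r(d\ell)$ on the copy indexed by $r$. We give the space $\Ms$ of finite measures on $E$ the weak topology, metrised by the bounded Lipschitz distance $d$. The set $\Ms_L=\{W\in\Ms:W(E)\le L\}$ is compact. Let $\Phi^N$ be the point measure of firings up to time $T$, or up to explosion if that comes first, and put $W^N=\Phi^N/N$. For $L>0$, let $W^{N,L}\in\Ms_L$ be the part of $W^N$ coming from the first $\lfloor NL\rfloor$ firings.

A measure $W\in\Ms$ determines a concentration path and, where this path is non-negative, a directing measure:
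\[
x^W(t)=x_0+\int\xi_t\,dW,\qquad \Lambda^W(d\omega)=\lambda_r(x^W(s))\,\fm(d\omega).
\]
For finite measures, let $\Hs(W|\Lambda)=\int(h\log h-h+1)\,d\Lambda$ if $W=h\Lambda$, and $\Hs(W|\Lambda)=\infty$ if $W\not\ll\Lambda$. This is the conditional cost in the Cox process LDP of~\cite{dgc}. The \emph{classical action} on $[0,\theta]$ is
\[
J_\theta(W)=\Hs\bigl(W|_{E_\theta}\bigm|\Lambda^W|_{E_\theta}\bigr)
\]
if $W|_{E_\theta}\ll\fm$ and $x^W\ge0$ on $[0,\theta]$, and $J_\theta(W)=\infty$ otherwise.

To correct this action we need a Petri net. Recall that a Petri net has finitely many places holding tokens, and finitely many transitions. A transition takes prescribed tokens, provided they are there, and then puts down prescribed tokens. An allocation of tokens to places is called a marking. Let $m_r=\min\operatorname{supp}F_r$, and let $\Ts$ be the finite set of numbers in $[0,T)$ of the form $\sum_rk_rm_r$ with $k_r\in\Ns$. We call these numbers \emph{layers}, and write $[t]$ for the largest layer not exceeding $t$.

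\begin{defin}\label{def:net}
The \emph{layered net} has a place $(A,\tau)$ for each scarce species $A$ and each layer $\tau$. It has two kinds of transition.
\begin{enumerate}
\item For each $r$ and $\tau$, the transition $(r,\tau)$ acts as follows on every scarce $A$. It takes $y_{rA}$ tokens from $(A,\tau)$, puts $z_{rA}$ tokens on $(A,\tau)$, and puts $a_{rA}$ tokens on $(A,\tau+m_r)$ if $\tau+m_r<T$.
\item A waiting transition moves one token from $(A,\tau)$ to the place of $A$ in the next layer.
\end{enumerate}
An \emph{initial marking} is a finite marking of layer $0$ with at most $\nu_A$ tokens on each $(A,0)$. A set $P$ of places is \emph{jointly unbounded} if, for every $K$, some initial marking can be led by transitions to a marking with at least $K$ tokens on every place of $P$.
\end{defin}

For a Markov network there is a single layer, and the net is just the network with its abundant species deleted.

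\begin{defin}\label{def:seeded}
Suppose $x^W$ is continuous and non-negative on $[0,\theta]$. For scarce $A$, let $t_A=\inf\{t\le\theta:x^W_A(t)>0\}$, with $\inf\emptyset=\infty$. We say that $W$ is \emph{seeded} on $[0,\theta]$ if the set $\{(A,[t_A]):t_A<\infty\}$ is jointly unbounded. We define $I_\theta(W)=J_\theta(W)$ if $W$ is seeded on $[0,\theta]$, and $I_\theta(W)=\infty$ otherwise.
\end{defin}

Our main result holds for every network.

\begin{thm}\label{thm:record}
Assume [A1]--[A4] and let $L>0$. Then $W^{N,L}$ satisfies an LDP on $\Ms_L$, at speed $N$, with good rate function
\[
I^L(W)=I_{\theta(W)}(W),\qquad\text{where }\ \theta(W)=\inf\{t:W(E_t)=L\}\wedge T .
\]
\end{thm}

Some truncation is unavoidable, since networks such as $2A\to3A$ explode. Our second theorem says exactly when it can be removed. Let
\[
\Gamma(L)=\inf\{I^L(W):W(E)=L\}.
\]

\begin{thm}\label{thm:full}
Assume [A1]--[A4], and suppose that $\Gamma(L)\to\infty$ as $L\to\infty$. Then the probability of explosion by time $T$ is superexponentially small. However they are defined on that event, the pairs $(W^N,X^N/N)$ satisfy an LDP on $\Ms\times D([0,T],\Rs^\Sp)$, with good rate function equal to $I_T(W)$ if $x=x^W$ and to $\infty$ otherwise.

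Conversely, if explosion is superexponentially unlikely and $W^N$ satisfies an LDP with a good rate function, then $\Gamma(L)\to\infty$.
\end{thm}

\begin{prop}\label{prop:criteria}
We have $\Gamma(L)\to\infty$ in each of the following cases.
\begin{enumerate}
\item There are $c\in(0,\infty)^\Sp$ and $C<\infty$ such that $\lambda_r(x)\le C(1+|x|)$ for every reaction with $c\cdot(z_r+a_r-y_r)>0$.
\item The network is Markov, $g_r\equiv\kappa_r$, and it is complex balanced: for some $c\in(0,\infty)^\Sp$ and every $v\in\Ns^\Sp$,
$\sum_{r:y_r=v}\kappa_rc^{y_r}=\sum_{r:z_r=v}\kappa_rc^{y_r}$.
\end{enumerate}
\end{prop}

The first case includes all networks that conserve mass. It also includes the SEIR epidemic with general latent and infectious periods, and networks of $Cox/G/\infty$ queues with feedback whose arrival rates grow at most linearly, in each case subject to [A1]--[A4]. For Markov networks, the rate function of the concentrations takes the following form.

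\begin{cor}\label{cor:markov}
Consider a Markov network satisfying [A1] and [A2], with $\Gamma(L)\to\infty$, and let
\[
\mathcal L(x,v)=\inf\Bigl\{\sum_r\Bigl(w_r\log\frac{w_r}{\lambda_r(x)}-w_r+\lambda_r(x)\Bigr):\ w\ge0,\ \sum_rw_r(z_r-y_r)=v\Bigr\}.
\]
Then $X^N/N$ satisfies an LDP with a good rate function. It equals $\int_0^T\mathcal L(x,\dot x)\,dt$ if $x$ is absolutely continuous and non-negative, $x(0)=x_0$, and the scarce species that are positive somewhere along $x$ are jointly unbounded. It is infinite otherwise.
\end{cor}

When is the classical action correct? Every path is seeded if all the initial counts tend to infinity, however slowly. In general, the correction cannot be avoided. Consider the Markov network
\[
S\to A,\qquad S\to B,\qquad A\rightleftharpoons2A,\qquad B\rightleftharpoons2B,
\]
started from one molecule of $S$ and nothing else. Each of $A$ and $B$ is unbounded, but they are not jointly unbounded. A piecewise linear excursion from the origin along either axis has finite cost, whenever it takes place. An excursion along one axis followed by an excursion along the other has infinite cost. So the rate function is not the integral of any Lagrangian. With two molecules of $S$ the restriction disappears. If the initial number alternates between one and two there is no LDP, which shows that the second part of [A2] is needed.

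Nor can the test in Definition~\ref{def:seeded} be replaced by a simple condition on the reaction graph. Take any Petri net, with an initial marking and a target marking $M$. Regard it as a Markov network, and add a new species $Z$ with reactions $M\to Z$ and $Z\to2Z$. The path on which $Z$ grows linearly from zero, and no other reaction has any flux, has finite classical action. It is seeded if and only if the original net can reach a marking at least $M$. That question is EXPSPACE-hard~\cite{lipton}. On the other hand, joint unboundedness is decidable, by the construction of Karp and Miller~\cite{karp}.

We now compare these results with earlier work. For Markov jump processes whose rates are bounded away from zero, the sample path LDP is classical~\cite{sw95}. Rates that vanish at a boundary were treated by Shwartz and Weiss~\cite{sw05}, and for finite-state mean field systems by Dupuis, Ramanan and Wu~\cite{drw}, under conditions that let the process move away from the boundary; see also~\cite{kraaij}. Agazzi, Dembo and Eckmann~\cite{ade} proved the LDP for strongly endotactic mass action networks without siphons. (A siphon is a non-empty set of species that can be produced only by reactions having one of them as a reactant. Its link with Petri nets is developed in~\cite{angeli}.) Patterson and Renger~\cite{pr} proved an LDP for the reaction fluxes, obtaining the lower bound by perturbing paths into the region where the rates are positive. The closest result is that of Agazzi, Andreis, Patterson and Renger~\cite{aapr}, who allow all rates to vanish simultaneously, provided that suitable sequences of jumps lead out of the degenerate region. All these theorems have the classical action as their rate function, so none of them can cover the example above. For Markov networks started in the interior our results add little to them; the contribution is the general boundary case.

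For networks with delays, we know of formal variational calculations~\cite{schwartz} and of an LDP for Gaussian approximations~\cite{azencott}, as well as the feed-forward theory of~\cite{dgc}. We know of no earlier LDP for general delayed mass action networks. Lower bounds for jump processes are usually proved by tilting the rates and showing that the tilted equation has a unique solution; Heydecker~\cite{heydecker} discusses the limitations of that method. Our proof needs no uniqueness.

Our results have limits. We do not treat scarce species whose lifetimes cannot exceed the horizon, or reactions with several different release delays. We also do not decide whether $\Gamma(L)\to\infty$ for all weakly reversible networks.

\section{Proof of LDP for the Firing Record}\label{sec:record}

Since $\Ms_L$ is compact, \cite[Theorem 4.1.11]{dz} reduces Theorem~\ref{thm:record} to showing that, for each $W\in\Ms_L$,
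\begin{equation}\label{eq:local}
\begin{split}
\lim_{\rho\downarrow0}\limsup_{N\to\infty}\frac1N\log\Pb\bigl(d(W^{N,L},W)<\rho\bigr)&\le-I^L(W),\\
\lim_{\rho\downarrow0}\liminf_{N\to\infty}\frac1N\log\Pb\bigl(d(W^{N,L},W)<\rho\bigr)&\ge-I^L(W).
\end{split}
\end{equation}
Lower semicontinuity of $I^L$, and hence goodness, is part of the conclusion of that theorem. We prove the upper bound first, and then build the three stages of the lower bound.

We shall use two standard facts. The first is the variational formula
\begin{equation}\label{eq:var}
\Hs(W|\Lambda)=\sup_f\bigl\{W(f)-\Lambda(e^f-1)\bigr\},
\end{equation}
where the supremum may be taken over continuous functions or over bounded measurable ones. The second is the likelihood of a marked point process~\cite[Section 7.3]{dvj}. Let $\Pi$ be the measure on finite point configurations in $E_\theta$ which is the image of $\sum_k\fm^{\otimes k}/k!$. On the event of no explosion by time $\theta$, the law of $\Phi^N|_{E_\theta}$ has density
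\begin{equation}\label{eq:lik}
p_N(\Phi)=\prod_{\omega\in\Phi}\lambda_r^N(X(s-))\,\exp\Bigl(-\int_0^\theta\sum_r\lambda^N_r(X(t))\,dt\Bigr),
\qquad X(t)=n^N+\Phi(\xi_t),
\end{equation}
with respect to $\Pi$. The density is zero if some firing lacks its reactants. A Poisson process with intensity $u\,\fm$ has density $e^{-\fm(u)}\prod_{\omega\in\Phi}u(\omega)$.

We begin with the continuity of the map from firings to counts.

\begin{lemma}\label{lem:cont}
If $W\ll\fm$, then $x^W$ is continuous, and $x^V\to x^W$ uniformly on $[0,T]$ as $V\to W$ in $\Ms$.
\end{lemma}

\begin{proof}
The path $x^V-x_0$ is a linear combination of the distribution functions of $s$, $s+\sigma$ and $s+\sigma+\ell$ under the restrictions of $V$ to the individual reactions. These three maps are continuous from $E$ to $[0,\infty]$. By Fubini's theorem, their level sets at finite values are $\fm$-null. Hence the distribution functions under $W$ are continuous, and those under $V$ converge to them pointwise. Being monotone, they converge uniformly on $[0,T]$.
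\end{proof}

Different species may be plentiful at different times along a path. The next lemma shows that they could then have been made plentiful together. Facts of this kind are well known for Petri nets~\cite{karp,demri}, and we include the short proof.

\begin{lemma}\label{lem:petri}
Let $P$ be a set of places in a Petri net, and let $K\in\Ns$. There is $K'$ with the following property. Suppose a sequence of transitions starts from a finite marking $M$, and each place of $P$ holds at least $K'$ tokens at some stage. Then a marking with at least $K$ tokens on every place of $P$ can be reached from $M$.
\end{lemma}

\begin{proof}
For $Q\subseteq P$, let $U_Q$ be the set of finite markings from which one can reach a marking with at least $K$ tokens on every place of $Q$. Extra tokens never disable a transition, so $U_Q$ is an increasing set. By Dickson's lemma it has finitely many minimal elements. Let $C$ bound the entries of all these minimal elements, for all $Q$, and put $K'=C+K$.

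Number the places $p_1,\ldots,p_k$ of $P$ so that the sequence visits markings $M_1,\ldots,M_k$ in this order, with $M_i(p_i)\ge K'$. We show by downward induction that $M_i\in U_{\{p_i,\ldots,p_k\}}$. Let $Q=\{p_{i+1},\ldots,p_k\}$. Then $M_i\in U_Q$, because either $Q$ is empty or $M_{i+1}$ is reachable from $M_i$. So $M_i$ dominates a minimal element $M'$ of $U_Q$. A sequence of transitions that works for $M'$ can be run from $M_i$, and it leaves at least $K$ tokens on $p_i$ untouched. This completes the induction. As $M_1$ is reachable from $M$, we get $M\in U_P$.
\end{proof}

\begin{lemma}\label{lem:unseeded}
Let $\theta<T$ and $W\ll\fm$. Suppose that $x^W\ge0$ on $[0,\theta]$ and that $W$ is not seeded on $[0,\theta]$. Then there is $\eta>0$ such that, for all large $N$, the following event has probability zero: there is no explosion by time $\theta$, and $\sup_{t\le\theta}|X^N(t)/N-x^W(t)|<\eta$.
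\end{lemma}

\begin{proof}
We imitate a trajectory in the layered net. Start from the scarce coordinates of $n^N$, which form an initial marking when $N$ is large. When reaction $r$ fires at time $s$, apply the transition $(r,[s])$. Whenever time reaches a new layer, move all tokens of the preceding layer up to it.

Almost surely every delay satisfies $\sigma\ge m_r$. So $s+\sigma\le t$ implies that $[s]+m_r$ is a layer not exceeding $[t]$. Thus each release is credited in the net no later than it occurs, while expiries are ignored. By induction over the firings, the place $(A,[t])$ holds at least $X^N_A(t)$ tokens at time $t$, and every transition that we apply is enabled.

Let $P=\{(A,[t_A]):t_A<\infty\}$. Choose $K$ for which the condition in Definition~\ref{def:net} fails, and let $K'$ be given by Lemma~\ref{lem:petri}. For each $A$ with $t_A<\infty$, choose $s_A\le\theta$ with $[s_A]=[t_A]$ and $x^W_A(s_A)>0$. Let $\eta$ be half the smallest of these values. On the event in the statement, the place $(A,[t_A])$ holds at least $\eta N$ tokens at time $s_A$. Once $\eta N\ge K'$, Lemma~\ref{lem:petri} contradicts the choice of $K$.
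\end{proof}

\begin{prop}\label{prop:upper}
The first inequality in \eqref{eq:local} holds.
\end{prop}

\begin{proof}
Until the $\lfloor NL\rfloor$-th firing the counts are $O(N)$, so all rates are at most $N\bar\lambda$ for a constant $\bar\lambda$. For bounded measurable $f$, the process
\begin{equation}\label{eq:mart}
\exp\Bigl(\int_{E_t}f\,d\Phi^N-\int_{E_t}(e^{f(\omega)}-1)\lambda_r^N(X^N(s))\,\fm(d\omega)\Bigr),
\end{equation}
stopped at that firing, is therefore a martingale of mean one.

Suppose first that $W\not\ll\fm$. For continuous $f\ge0$, Markov's inequality applied to \eqref{eq:mart} bounds the left side of \eqref{eq:local} by $-W(f)+\bar\lambda\,\fm(e^f-1)$. Choose a compact set that is $\fm$-null but not $W$-null, and let $f$ approximate a large multiple of its indicator. The bound then tends to $-\infty$.

Now let $W\ll\fm$, and fix $\theta<\theta(W)$, so that $W(E_\theta)<L$. For small $\rho$ and large $N$, on the event $\{d(W^{N,L},W)<\rho\}$, the measure $W^{N,L}$ records all firings up to time $\theta$. By Lemma~\ref{lem:cont}, on this event $X^N/N$ is uniformly close to $x^W$ on $[0,\theta]$, with an error that vanishes as $N\to\infty$ and then $\rho\to0$.

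If $x^W$ has a negative coordinate somewhere on $[0,\theta]$, the event therefore has probability zero. The same is true if $W$ is not seeded on $[0,\theta]$, by Lemma~\ref{lem:unseeded}. In the remaining case, take $f$ continuous. The map $V\mapsto\int_{E_\theta}f\,dV$ is continuous at $W$, and $\lambda_r^N(n)/N-\lambda_r(n/N)\to0$ uniformly for $n/N$ bounded. Hence \eqref{eq:mart}, at time $\theta$, bounds the left side of \eqref{eq:local} by
\[
-\int_{E_\theta}f\,dW+\int_{E_\theta}(e^f-1)\,d\Lambda^W .
\]
By \eqref{eq:var}, we have obtained the bound $-I_\theta(W)$ in every case.

Finally, let $\theta\uparrow\theta(W)$. Since $x^W$ is continuous, the times $t_A$ for the horizon $\theta$ agree with those for the horizon $\theta(W)$ once $\theta$ is close enough to it. Together with monotone convergence, this gives $I_\theta(W)\to I^L(W)$.
\end{proof}

We turn to the lower bound. Until the end of the proof of Proposition~\ref{prop:lower}, we fix $\theta\in(0,T]$ and a measure $W$ carried by $E_\theta$ with $I_\theta(W)<\infty$. We write $x=x^W$ and $W=w\,\fm$, choosing $w$ to vanish wherever $\lambda_r(x(s))=0$. In particular,
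\begin{equation}\label{eq:support}
w(s,r,\sigma,\ell)>0\ \text{ implies }\ s>t_A\ \text{ for every scarce reactant $A$ of $r$.}
\end{equation}
As $\lambda_r(x(\cdot))$ is bounded, $\int w\log^+w\,d\fm<\infty$. We also fix $\delta>0$ so small that $2\delta<\theta$, and $t_A+2\delta<\theta$ whenever $t_A<\infty$. Call a firing \emph{durable} if $\ell>T$, or if $b_{rA}=0$ for all scarce $A$. By [A4], each reaction is durable with positive probability. Finally, note that
\begin{equation}\label{eq:nonneg}
\xi_{t,A}(\omega)\ge0\ \text{ for all $t$, unless $A$ is a reactant of $r$.}
\end{equation}

The first stage makes the seeds.

\begin{lemma}\label{lem:seeds}
Let $K\in\Ns$. There is a finite family of sets $D_i\subseteq E_\theta$ of positive $\fm$-measure, not depending on $N$, with the following property. For all large $N$ and any points $\omega_i=(s_i,r_i,\sigma_i,\ell_i)\in D_i$, the path $Y(t)=n^N+\sum_i\xi_t(\omega_i)$ satisfies, for every scarce $A$,
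\[
Y_A(s_i-)\ge y_{r_iA}\quad\text{for all } i,\qquad\quad Y_A(t)\ge K\quad\text{for } t_A+\delta\le t\le\theta .
\]
\end{lemma}

\begin{proof}
If no $t_A$ is finite, take the empty family. Otherwise, since $W$ is seeded, there are an initial marking $M$ and a sequence of transitions that leaves at least $K$ tokens on each place $(A,[t_A])$. Tokens never move to a lower layer, so we may delete the transitions acting from layers above all the $[t_A]$. Let $q$ transitions remain, and put $u=\delta/(2q+2)$. If the $i$-th transition is $(r,\tau)$, let $D_i$ be the set of durable firings of $r$ with
\[
\tau+(2i-2)u<s<\tau+(2i-1)u,\qquad \sigma\le m_r+u .
\]
This set has positive measure. No set is associated with a waiting transition.

For large $N$, the vector $n^N$ has at least as many molecules of each scarce species as $M$ has tokens. Match the tokens of $M$ with initial molecules. Match the tokens put down by a transition $(r,\tau)$ with the products of the corresponding firing, and let a waiting token keep its molecule. By induction on $i$, a token lying in layer $\tau$ after $i$ steps is matched with a molecule produced by time $\tau+2iu$. None of these molecules expires before time $T$.

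If step $i$ is $(r,\tau)$, the molecules that it takes were produced by time $\tau+(2i-2)u<s_i$, and no other step takes them. This proves the first inequality. The $K$ tokens left on $(A,[t_A])$ are matched with molecules produced by time $t_A+\delta$ and never taken. This proves the second.
\end{proof}

A bounded number of seeds cannot absorb Poisson fluctuations. For the second stage, we need to sample many firings while keeping both the firing times and the release times within a bounded error of their targets. This is a form of two-way rounding (see Knuth~\cite{knuth}), to which we add a lower bound on the measure of the admissible samples. It is here that having one delay per reaction matters, since bounded errors cannot in general be achieved for three orderings at once~\cite{nnn}.

\begin{lemma}\label{lem:round}
Let $F$ be a distribution on $[0,\infty)$, and let $\mathfrak l=ds\,F(d\sigma)$ on $[0,T]\times[0,\infty)$. Let $\mu=v\,\mathfrak l$ be a measure of finite mass $c$, with $\int v\log^+v\,d\mathfrak l<\infty$. There is $C<\infty$ with the following property. For every real $n\ge2$ there are $k=\lfloor nc\rfloor$ sets $C_1,\ldots,C_k\subseteq\{v>0\}$ such that $\prod_i\mathfrak l(C_i)\ge e^{-Cn\log n}$ and, for any points $(s_i,\sigma_i)\in C_i$ and any $t$,
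\[
\bigl|\#\{i:s_i\le t\}-n\mu(s\le t)\bigr|\le2,\qquad
\bigl|\#\{i:s_i+\sigma_i\le t\}-n\mu(s+\sigma\le t)\bigr|\le2 .
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Under $\bar\mu=\mu/c$, the laws of $s$ and $s+\sigma$ have no atoms. Divide $[0,\infty)$ into consecutive intervals $B_1,\ldots,B_k$, each of probability $1/k$ for $s$. Divide it likewise into intervals $B'_1,\ldots,B'_k$ for $s+\sigma$. Let
\[
C_{ij}=\{v>0,\ s\in B_i,\ s+\sigma\in B'_j\}.
\]
The matrix $(k\bar\mu(C_{ij}))$ is doubly stochastic. By Birkhoff's theorem, there is a random permutation $\pi$ with $\Pb(\pi(i)=j)=k\bar\mu(C_{ij})$. Summing over the cells of positive $\bar\mu$-measure, we get
\begin{align*}
\E\sum_i\log\mathfrak l(C_{i\pi(i)})
&=k\sum_{i,j}\bar\mu(C_{ij})\log\bar\mu(C_{ij})-k\sum_{i,j}\bar\mu(C_{ij})\log\frac{\bar\mu(C_{ij})}{\mathfrak l(C_{ij})}\\
&\ge-2k\log k-k\int\log\frac{d\bar\mu}{d\mathfrak l}\,d\bar\mu .
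\end{align*}
Here we used that there are at most $k^2$ cells, and the log-sum inequality. The last integral is finite. Choose a permutation for which the sum is at least its mean, and set $C_i=C_{i\pi(i)}$.

Any choice of points has exactly one $s_i$ in each $B_j$. So $\#\{i:s_i\le t\}$ is within $1$ of $k\bar\mu(s\le t)$, which is within $1$ of $n\mu(s\le t)$. The same argument applies to $s_i+\sigma_i$.
\end{proof}

We can now build the stock. Put $K_0=2\sum_r(|z_r-y_r|+|a_r|)$.

\begin{lemma}\label{lem:stock}
There are constants $\eta>0$ and $C<\infty$ such that, for each large $N$, there is a family of at most $CN^{2/3}$ sets $D'_i\subseteq E_\theta$ with
\[
\prod_i\fm(D_i')\ge\exp(-CN^{2/3}\log N)
\]
and with the following property. For any points $\omega_i'\in D_i'$ and every scarce $A$, no $\omega'_i$ with firing time at most $t_A+\delta$ has $A$ as a reactant. Moreover, $Y'(t)=\sum_i\xi_t(\omega_i')$ satisfies
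\[
Y'_A(t)\ge\eta N^{2/3}\,\one\{t\ge t_A+2\delta\}-K_0,\qquad t\le\theta .
\]
\end{lemma}

\begin{proof}
If no $t_A$ is finite, take the empty family. Otherwise, for each scarce $B$ with $t_B<\infty$, choose $s_B\in(t_B,t_B+\delta)$ with $x_B(s_B)>0$. Let $\eta=\min_Bx_B(s_B)$, and superpose the correspondingly stopped copies of $W$:
\[
\overline W=\sum_BW|_{E_{s_B}} .
\]
Let $\hat\xi_t$ be $\xi_t$ with the expiry term deleted. Then $\hat\xi_t\ge\xi_t$, and $\hat\xi_t(\omega)$ is non-decreasing in $t$ for $t\ge s$. For scarce $A$, it follows that
\[
\int_{E_{s_B}}\hat\xi_{t,A}\,dW\ge x_A(t\wedge s_B)\ge0 .
\]
Summing over $B$ gives
\begin{equation}\label{eq:stock}
\int\hat\xi_{t,A}\,d\overline W\ge\eta\,\one\{t\ge t_A+\delta\}.
\end{equation}

For each $r$, let $\mu_r$ be the $(s,\sigma)$-marginal of the part of $\overline W$ belonging to reaction $r$. Its density with respect to $ds\,F_r(d\sigma)$ is
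\[
v_r(s,\sigma)=\#\{B:s\le s_B\}\int w(s,r,\sigma,\ell)\,G_r(d\ell).
\]
By Jensen's inequality, $v_r\log^+v_r$ is integrable. Apply Lemma~\ref{lem:round} to each $\mu_r$ with $n=N^{2/3}$. From each set $C_i$ so obtained, form the set of durable firings of $r$ with $(s-\delta,\sigma)\in C_i$. These are the sets $D_i'$. They lie in $E_\theta$ because $s_B+\delta<\theta$, and the bounds on their number and their measure follow from Lemma~\ref{lem:round} and [A4].

The claim about reactants follows from \eqref{eq:support}. For durable firings, $\xi_{t,A}=\hat\xi_{t,A}$ when $A$ is scarce and $t\le T$. The rounding bounds therefore give
\[
Y'_A(t)\ge N^{2/3}\int\hat\xi_{t-\delta,A}\,d\overline W-K_0,
\]
and \eqref{eq:stock} completes the proof.
\end{proof}

With the seeds and the stock available, the main flux can be laid down as a Poisson process. We first scale it by $1-\epsilon$, a device also used in~\cite{pr}, so that the abundant species are never exhausted.

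\begin{prop}\label{prop:lower}
For every $\rho>0$,
\[
\liminf_{N\to\infty}\frac1N\log\Pb\bigl(\text{no explosion by time $\theta$, and } d(W^N|_{E_\theta},W)<\rho\bigr)\ge-J_\theta(W).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the directing measure.} For $\epsilon\in(0,1)$, let $W'=w'\fm$, where
\[
w'(s,r,\sigma,\ell)=(1-\epsilon)\,w(s-2\delta,r,\sigma,\ell)\,\one\{2\delta\le s\le\theta\}.
\]
For $t\le\theta$, its concentration path is
\[
x'(t)=(1-\epsilon)\,x((t-2\delta)^+)+\epsilon x_0 .
\]
As $\epsilon,\delta\to0$, we have $W'\to W$, and $x'\to x$ uniformly on $[0,\theta]$. Since $x'(t+2\delta)\ge(1-\epsilon)x(t)$, Assumption [A1] gives $\lambda_r(x'(t+2\delta))\ge(1-o(1))\lambda_r(x(t))$, uniformly in $t$. Put $h=\log\bigl(w'/\lambda_r(x'(s))\bigr)$, so that
\[
J_\theta(W')=W'(h)-W'(E)+\int_0^\theta\sum_r\lambda_r(x'(t))\,dt .
\]
The function $\log\bigl(w/\lambda_r(x(s))\bigr)$ is $W$-integrable, because $J_\theta(W)<\infty$. The comparison of rates shows that $h^+$ is $W'$-integrable, and $h^-$ is $W'$-integrable because the rates are bounded. It also shows that
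\[
\limsup_{\epsilon,\delta\to0}J_\theta(W')\le J_\theta(W).
\]
It therefore suffices to prove the bound with $J_\theta(W')$ on the right, for fixed $\epsilon$ and $\delta$ so small that $d(W',W)<\rho/2$.

\emph{Step 2: the trial configurations.} Let $K=K_0+\max_r|y_r|$. Let $D$ be the product of all the sets $D_i$ from Lemma~\ref{lem:seeds} and all the sets $D_i'$ from Lemma~\ref{lem:stock}. It has $k=O(N^{2/3})$ factors, and $\fm^{\otimes k}(D)\ge e^{-o(N)}$. We identify an element of $D$ with the corresponding configuration $\Phi_0$ of $k$ points.

Let $\Phi_1$ be a Poisson process with intensity $NW'$, and put $Y''(t)=\Phi_1(\xi_t)$. Fix $\gamma>0$. Let $\mathcal G$ be the set of configurations $\Phi_1$ such that $w'>0$ at all their points, and
\[
d(\Phi_1/N,W')<\rho/4,\qquad \Phi_1(h)\le N(W'(h)+\gamma),\qquad
\sup_{t\le\theta}\bigl|Y''(t)-N(x'(t)-x_0)\bigr|\le N^{3/5}.
\]
Then $\Pb(\Phi_1\in\mathcal G)\to1$. For the first two conditions, this is the law of large numbers. For the third, note that $Y''$ is a fixed linear combination of the counting functions of $s$, $s+\sigma$ and $s+\sigma+\ell$ for the various reactions. Each of these is a Poisson process on the line with total mean $O(N)$. By Doob's inequality, its largest deviation from its mean is $O(\sqrt N)$ in probability.

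\emph{Step 3: every firing finds its reactants.} Take $\Phi_0\in D$ and $\Phi_1\in\mathcal G$, with all firing times distinct. The counts generated by $\Phi_0+\Phi_1$ are $X=Y+Y'+Y''$. All the estimates below hold for large $N$, uniformly over these choices. As $\Phi_0$ has $o(N)$ points,
\begin{equation}\label{eq:unif}
\sup_{t\le\theta}|X(t)/N-x'(t)|\to0 .
\end{equation}
If $A$ is abundant, then $x'_A\ge\epsilon x_{0,A}>0$. Hence
\begin{equation}\label{eq:abundant}
X_A(t-)-\max_r|y_r|\ge(1-o(1))Nx'_A(t).
\end{equation}

Now let $A$ be scarce. Up to time $t_A+\delta$, only the firings of Lemma~\ref{lem:seeds} have $A$ as a reactant, by Lemma~\ref{lem:stock} and \eqref{eq:support}. By \eqref{eq:nonneg}, we have $X_A\ge Y_A$ on this interval, so those firings find the molecules of $A$ that they need. This also covers the species with $t_A=\infty$. For later times we claim that
\begin{equation}\label{eq:scarce}
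X_A(t-)-\max_r|y_r|\ge Nx'_A(t),\qquad t_A+\delta<t\le\theta .
\end{equation}
Indeed, $Y_A(t-)\ge K$ throughout this range. If $t\le t_A+2\delta$, then $Y'_A(t-)\ge-K_0$, while $Y''_A(t-)\ge0=x'_A(t)$ by \eqref{eq:support} and \eqref{eq:nonneg}. If $t>t_A+2\delta$, then
\[
Y'_A(t-)+Y''_A(t-)\ge\eta N^{2/3}-K_0+Nx'_A(t)-N^{3/5}\ge Nx'_A(t)-K_0 .
\]
This proves \eqref{eq:scarce}.

Thus every firing finds its reactants, and the counts stay non-negative by [A3]. At each point of $\Phi_0$, the rate $\lambda_r^N(X(s-))$ is at least $N^{-C}$, for a constant $C$. At each point of $\Phi_1$, we have $s>t_A+2\delta$ for all scarce reactants $A$. So \eqref{eq:unif}--\eqref{eq:scarce} and [A1] give
\[
\lambda_r^N(X(s-))\ge(1-o(1))\,N\lambda_r(x'(s)).
\]

\emph{Step 4: the likelihood.} Let $p'_N(\Phi_1)=e^{-NW'(E)}\prod_{\omega\in\Phi_1}Nw'(\omega)$ be the density of the Poisson process. On $\mathcal G$, the configuration $\Phi_1$ has $O(N)$ points. By \eqref{eq:lik} and Step 3,
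\begin{align*}
\log\frac{p_N(\Phi_0+\Phi_1)}{p'_N(\Phi_1)}
&\ge-Ck\log N-\Phi_1(h)+NW'(E)-N\int_0^\theta\sum_r\lambda_r(x'(t))\,dt-o(N)\\
&\ge-N\bigl(J_\theta(W')+\gamma\bigr)-o(N).
\end{align*}

For large $N$, each configuration $\Phi_0+\Phi_1$ belongs to the event in the statement and has at most $C'N$ points, for a constant $C'$. A given configuration of this size can be split into an ordered $k$-tuple and a remainder in at most $(C'N)^k$ ways. By the definition of $\Pi$, the probability of the event is therefore at least
\begin{align*}
&(C'N)^{-k}\int_D\int_{\mathcal G}p_N(\Phi_0+\Phi_1)\,\Pi(d\Phi_1)\,\fm^{\otimes k}(d\Phi_0)\\
&\qquad\ge(C'N)^{-k}\;\fm^{\otimes k}(D)\;\Pb(\Phi_1\in\mathcal G)\;e^{-N(J_\theta(W')+\gamma)-o(N)} .
\end{align*}
The first three factors are at least $e^{-o(N)}$. As $\gamma$ was arbitrary, the proposition follows.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:record}.}
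In view of Proposition~\ref{prop:upper}, it remains to prove the second inequality in \eqref{eq:local}, for $W$ with $I^L(W)<\infty$. Such a $W$ is carried by $E_\theta$, where $\theta=\theta(W)>0$. Consider the event in Proposition~\ref{prop:lower}.

If $W(E)<L$, then $\theta=T$, and $W^{N,L}=W^N$ on this event for small $\rho$ and large $N$. If $W(E)=L$, then $W^N(E_\theta)$ is within $\rho$ of $L$. Whatever happens after time $\theta$, the measure $W^{N,L}$ is then obtained from $W^N|_{E_\theta}$ by adding or deleting mass at most $\rho+1/N$. In both cases $d(W^{N,L},W)<2\rho+1/N$, and Proposition~\ref{prop:lower} gives the required bound.
\hfill$\Box$

\section{Proof of LDP for the Concentrations}\label{sec:conc}

We remove the truncation by establishing exponential tightness, and pass from firings to concentrations by contraction. We then verify the criteria of Proposition~\ref{prop:criteria}, which is a purely deterministic task.

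\medskip\noindent\textbf{Proof of Theorem~\ref{thm:full}.}
Apply the upper bound of Theorem~\ref{thm:record} to the closed sets $\{W:W(E)\ge L-\eta\}$, and let $\eta\downarrow0$. Since $I^L$ is good, we obtain
\begin{equation}\label{eq:tail}
\limsup_{N\to\infty}\frac1N\log\Pb\bigl(\Phi^N(E)\ge\lfloor NL\rfloor\bigr)\le-\Gamma(L).
\end{equation}
Explosion is contained in this event. If $\Gamma(L)\to\infty$, then explosion is superexponentially unlikely, and $W^N$ is exponentially tight because each $\Ms_L$ is compact.

Given $W\in\Ms$, take $L>W(E)+1$, so that $I^L(W)=I_T(W)$. For small $\rho$ and large $N$, the events $\{d(W^N,W)<\rho\}$ and $\{d(W^{N,L},W)<\rho\}$ differ only on the explosion event. So \eqref{eq:local} holds for $W^N$, with $I_T$ in place of $I^L$. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{dz}, $W^N$ satisfies an LDP with good rate function $I_T$.

By Lemma~\ref{lem:cont}, the map $W\mapsto(W,x^W)$ is continuous at every point where $I_T$ is finite. This suffices for the contraction principle; see \cite[Theorem 4.2.1]{dz} and the remarks following it. In the absence of explosion, $X^N/N-x^{W^N}=n^N/N-x_0$, which tends to zero. The joint LDP follows by exponential equivalence~\cite[Theorem 4.2.13]{dz}.

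For the converse, apply the lower bound of Theorem~\ref{thm:record} to the set $\{W:W(E)>L-1\}$, which is open in $\Ms_L$. This gives
\[
\liminf_{N\to\infty}\frac1N\log\Pb\bigl(\Phi^N(E)>N(L-1)\bigr)\ge-\Gamma(L).
\]
Under the hypotheses of the converse, the left side tends to $-\infty$ as $L\to\infty$, because the total mass is bounded on each level set of a good rate function. Hence $\Gamma(L)\to\infty$.
\hfill$\Box$

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:criteria}.}
Let $W$ be carried by $E_\theta$, with $\theta\le T$ and $J_\theta(W)\le M$, and put $x=x^W$. We must bound $W(E)$ in terms of $M$. Taking $f=1$ in \eqref{eq:var} gives
\[
W(E)\le M+(e-1)\,T\sup_{t\le\theta}\sum_r\lambda_r(x(t)),
\]
so it is enough to bound $x$ on $[0,\theta]$.

In the first case, let $\Rx_+$ be the set of reactions with $c\cdot(z_r+a_r-y_r)>0$, and let $k(t)$ be the $W$-mass of these reactions up to time $t$. The other reactions satisfy $c\cdot\xi_t\le0$, so $|x(t)|\le C_1(1+k(t))$ for a constant $C_1$. Take $f=\one\{r\in\Rx_+\}/(1+k(s))$ in \eqref{eq:var}. As $k$ is absolutely continuous and $e^f-1\le2f$,
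\[
\log(1+k(\theta))\le M+2\int_0^\theta\sum_{r\in\Rx_+}\frac{\lambda_r(x(t))}{1+k(t)}\,dt\le M+C_2T
\]
for a constant $C_2$. This bounds $x$.

In the second case, we use the usual free energy $U(x)=\sum_A\bigl(x_A\log(x_A/c_A)-x_A\bigr)$. Let $x_\eta(s)$ be $x(s)$ with $\eta>0$ added to each coordinate. For $t\le\theta$, take
\[
f=(z_r-y_r)\cdot\log\bigl(x_\eta(s)/c\bigr)\,\one\{s\le t\},
\]
where the quotient and the logarithm act coordinatewise. Then $W(f)=U(x_\eta(t))-U(x_\eta(0))$. For $s\le t$, complex balance gives
\[
\sum_r\kappa_rx^{y_r}e^{f}\le\sum_r\kappa_rc^{y_r}(x_\eta/c)^{z_r}=\sum_r\kappa_rc^{y_r}(x_\eta/c)^{y_r}=\sum_r\lambda_r(x_\eta).
\]
Hence, by \eqref{eq:var},
\[
U(x_\eta(t))-U(x_\eta(0))\le M+\int_0^t\sum_r\bigl(\lambda_r(x_\eta(s))-\lambda_r(x(s))\bigr)\,ds .
\]
Letting $\eta\downarrow0$ yields $U(x(t))\le U(x_0)+M$. Since $U$ has bounded level sets, this bounds $x$.
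\hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:markov}.}
By Theorem~\ref{thm:full} and contraction, the rate function is $\inf\{I_T(W):x^W=x\}$. There is only one layer, so whether $W$ is seeded depends only on which scarce species are positive somewhere along $x$. A measure $W\ll\fm$ is given by integrable functions $w_r(t)\ge0$. It satisfies $x^W=x$ if and only if $x$ is absolutely continuous, $x(0)=x_0$, and $\dot x=\sum_rw_r(z_r-y_r)$ almost everywhere. Thus $J_T(W)\ge\int_0^T\mathcal L(x,\dot x)\,dt$.

Wherever $\mathcal L(x,v)$ is finite, the infimum defining it is attained at a unique point, by coercivity and strict convexity, and this point depends measurably on $(x,v)$. If the integral is finite, these minimisers are integrable in time, because the cost is superlinear in $w$ and the rates are bounded along $x$. They define a measure $W$ for which equality holds.
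\hfill$\Box$

\end{document}
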